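# Connectivity Labels of Length log n · poly(log log n) for Any Number of Edge Faults

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized labeling scheme for connectivity under edge faults whose labels have $O(\log n\,(\log\log n)^7)$ bits, however many edges fail. Dory and Parter's bound was $O(\log^3 n)$, and the best previous bound was $O(\log^2 n)$. Since $\Omega(\log n)$ bits are necessary, the new bound is optimal up to a $\mathrm{poly}(\log\log n)$ factor.

## 1. Introduction

Let $G$ be a simple undirected graph with $n$ vertices. An *edge-fault connectivity labeling* assigns a bit string to every vertex and edge. Given only the labels of two vertices $s,t$ and of the edges in a set $F$ with $|F|\le f$, a decoder must decide whether $s$ and $t$ are connected in $G-F$. The goal is to minimize the maximum label length.

| Source | Label length | Guarantee |
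|---|---|---|
| Dory, Parter [DP21] | $O(\min\{f+\log n,\ \log^3 n\})$ | each query, w.h.p. |
| Dory, Parter [DP21] | $O(f\log n)$ | all queries, w.h.p. |
| Izumi et al. [IEWM23] | $\tilde O(f^2)$ | deterministic |
| Long, Pettie, Saranurak [LPS25] | $O(\log^2 n\log f)$ | each query, w.h.p. |
| Long, Pettie, Saranurak [LPS25] | $\tilde O(\sqrt f)$ | deterministic |
| Long, Pettie, Saranurak [LPS26], using Knauer [Kna26] | $O(\log^2 n)$ | deterministic |

Thus the best previous bound, even with randomization, is $O(\min\{f+\log n,\log^2 n\})$. The lower bound is $\Omega(\log n)$, which holds even without faults. We close this gap up to a $\mathrm{poly}(\log\log n)$ factor, in the model of Dory and Parter's main theorem.

**Theorem 1.** For every constant $c$ there is a randomized labeling with $O(\log n)$-bit vertex labels and $O(\log n\,(\log\log n)^7)$-bit edge labels that answers each fixed query $(s,t,F)$ correctly with probability at least $1-n^{-c}$. The set $F$ may have any size.

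**Theorem 2.** For every constant $c$ and every $1\le f\le n^2$ there is a randomized labeling of length $O(\log n\cdot\log\log n\cdot\log^6(f\log n))$ that, with probability at least $1-n^{-c}$, answers *all* queries with $|F|\le f$ correctly.

In both theorems the length bound always holds, the labels are built in expected polynomial time, and decoding takes $\mathrm{poly}(|F|,\log n)$ time.

Theorem 2 improves the best all-queries bound, $O(\min\{f\log n,\log^2 n\})$, whenever $(\log\log n)^8\le f\le 2^{(\log n)^{1/7}}$. We do not improve the deterministic bound of [LPS26] for unrestricted $f$.

**Overview.** The scheme of [LPS26] stores at each edge the names of the cycles through it in a cycle basis of congestion $O(\log n)$. That congestion is optimal for cycle bases [Kna26]. We instead use closed walks of congestion $\mathrm{poly}(\log\log n)$, which need not span the cycle space. Each edge also stores its *position* on each walk. Two consecutive failed edges on a walk then certify that the stretch between them is intact (Section 3).

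Section 4 shows that these certificates suffice in graphs with a weak expansion property. Section 5 reduces a general $N$-vertex graph to such graphs and to graphs with about $\sqrt N$ vertices. Each edge takes part in at most two of the smaller graphs, whose names are half as long. Hence all $O(\log\log n)$ levels of the recursion cost about the same.

## 2. Preliminaries

We may assume that $n$ is large. Fix an even integer $\tau$ with $C_0\log n\le\tau\le n^{O(1)}$, where $C_0$ is a sufficiently large constant. Put
$$\lambda=\log\tau,\qquad M=\tau^{15},\qquad \Lambda=\tau^{24}.$$
All graphs that we label are loopless multigraphs with $O(n^2)\le 2^{\tau/4}$ vertices and edges. An event has *overwhelming probability* if it fails with probability $\exp(-\Omega(\tau^2))$. This notion survives union bounds over $\exp(O(\tau))$ events.

Edge sets are vectors over $\mathbb F_2$. A *cut* is a set $\delta(S)$, consisting of the edges with exactly one end in $S$. An edge set is *even* if all its degrees are even. The even sets form the *cycle space*, which is the orthogonal complement of the space of cuts.

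A walk is *odd on* $D$ if it traverses edges of $D$ an odd number of times. The *congestion* of a list of walks or edge sets is the maximum number of members that contain one edge. A graph has *expansion* $h$ if $|\delta(S)|\ge h\min\{|S|,|\bar S|\}$ for all $S$.

### 2.1 Known results

Besides Chernoff bounds, we use the following.

* **(T1)** [Kna26, LPS26] A graph with $m$ edges has a cycle basis of congestion $O(\log m)$, computable in polynomial time. (Subdivide parallel edges if necessary.)
* **(T2)** [NW61, Tut61] In a graph with edge connectivity at least $k$, the constant vector $2/k$ dominates a convex combination of spanning trees.
* **(T3)** [KS96] A $\nu$-vertex multigraph with edge connectivity at least $k$ has at most $\nu^{2j}$ cuts of size at most $jk$, for each integer $j\ge1$.
* **(T4)** [KRV09] In each round of the cut-matching game on an even number $t$ of points, a player names a bisection and an adversary returns a perfect matching across it. A randomized polynomial-time player ensures, with constant probability, that the union of the matchings has expansion $1/2$ after $O(\log^2 t)$ rounds. Success is certified by an efficiently computable potential, so the game can be repeated until it succeeds.
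* **(T5)** [LLR95, RT87] Let $J,J'$ be multigraphs with $\mathrm{poly}(t)$ edges on the same $t$ vertices, with $|\delta_J(S)|=O(|\delta_{J'}(S)|)$ for all $S$. Then the edges of $J$ can be routed on paths of $J'$ with congestion $O(\log t)$, in expected polynomial time.
* **(T6)** (See, e.g., [Alo21].) There is an absolute constant $d$ such that for every $t$ one can construct a loopless $t$-vertex multigraph with expansion $1$ and maximum degree less than $d$. We fix this $d$.
* **(T7)** [MT10; HSS11, Theorem 2.2] Let $\mathcal A$ be a finite family of events determined by independent variables, with weights $x_A\in(0,1)$. For any event $B$, let $\Pi(B)=\prod(1-x_A)$, the product being over the events $A\ne B$ of $\mathcal A$ that share a variable with $B$. Suppose $\Pr[A]\le x_A\Pi(A)$ for all $A\in\mathcal A$. Then the Moser–Tardos algorithm avoids all of $\mathcal A$ after at most $\sum_A x_A/(1-x_A)$ resamplings in expectation. Any event $B$ holds in its output with probability at most $\Pr[B]/\Pi(B)$.

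### 2.2 Cut labelings

A *cut labeling* assigns distinct labels to the edges of a graph. From the labels of any edge set $F$, its decoder outputs a subspace of $\mathbb F_2^F$ that contains every cut contained in $F$. It is *correct on $F$* if the subspace contains nothing else.

As in [DP21], a cut labeling yields a connectivity labeling at an extra cost of $O(\log n)$ bits. Fix a spanning forest. Two vertices $s,t$ of the same tree are disconnected by $F$ exactly when some cut $D\subseteq F$ meets the tree path from $s$ to $t$ an odd number of times. Component names and ancestry labels identify the edges of $F$ on that path, and the rest is linear algebra. So it suffices to construct cut labelings.

**Lemma 3** ([LPS26]). A graph with $m$ edges has a cut labeling of length $O(\log^2 m)$ that is correct on every $F$.

*Proof.* Each edge stores its name and the names of the cycles through it in the basis of (T1). A set is a cut exactly when it meets every basis cycle an even number of times. ∎

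An *embedding* of $H$ in $G$ maps vertices to vertices, and maps each edge to a walk, possibly empty, between the images of its ends. It induces a linear map $\pi:\mathbb F_2^{E(H)}\to\mathbb F_2^{E(G)}$ that sends even sets to even sets. Embedded graphs $H_1,H_2,\dots$ *span* $G$ if the images of their cycle spaces span the cycle space of $G$.

**Lemma 4.** Suppose $H_1,H_2,\dots$ span $G$ and have cut labelings. At each edge $e$ of $G$, store the index $j$ and the label of $e'$ for every $e'\in E(H_j)$ whose walk contains $e$. This is a cut labeling of $G$. It is correct on $F$ if each labeling of $H_j$ is correct on the set $F_j$ of edges whose walks meet $F$.

*Proof.* We have $\langle \pi_jZ,D\rangle=\langle Z,\pi_j^{\top}D\rangle$. Hence $D$ is a cut of $G$ exactly when $\pi_j^\top D$ is a cut of $H_j$ for all $j$. For $D\subseteq F$ we have $\pi_j^\top D\subseteq F_j$. The labels of $F$ reveal the labels of $F_j$ and the restriction of $\pi_j^\top$ to $\mathbb F_2^F$. The decoder outputs the intersection of the preimages of the decoded subspaces. ∎

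## 3. Labels from closed walks

Let $\mathcal W$ be a list of closed walks in a graph $H$. Each edge stores its name and its ends. For each time it is traversed, it also stores the index of the walk, the position on the walk, and the direction.

Fix $F$, and let $\Omega$ be the set of ends of its edges. The components of $H-F$ partition $\Omega$ into *classes*.

The decoder sorts the traversals of edges of $F$ cyclically along each walk. The vertex where one such traversal ends and the vertex where the next one begins are connected in $H-F$. We call this pair a *link*. The connected components that the links form on $\Omega$ are the *clusters*. Every cluster lies within a class.

For $A\subseteq\Omega$ write $F_A=F\cap\delta(A)$. The decoder outputs the span of the sets $F_A$ over all clusters $A$. The map $A\mapsto F_A$ is linear, and the cuts contained in $F$ are exactly the sets $F_A$ with $A$ a union of classes. So this is a cut labeling, and **it is correct on $F$ if every cluster is a class.**

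Adding an even set to $\mathcal W$ means splitting it into edge-disjoint cycles and adding those. A *tour* of a connected subgraph is a closed walk in it that traverses each of its edges exactly twice.

**Lemma 5.** Let $A\subseteq\Omega$.

(a) A closed walk or even set that is odd on $F_A$ has a link with exactly one end in $A$.

(b) Let $H'$ be a connected subgraph and put $F'=F\cap E(H')$. Suppose that a tour of $H'$ has no link with exactly one end in $A$, and that $F_A\cap E(H')$ is a cut of $H'$. Then any two ends of edges of $F'$ that are connected in $H'-F$ are both in $A$ or both outside $A$.

*Proof.* (a) Going around a closed walk through its alternating failed edges and links, membership in $A$ changes an even number of times. An odd number of these changes occur on failed edges, so at least one occurs on a link. For an even set, apply this to one of its cycles that is odd on $F_A$.

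(b) Write $F_A\cap E(H')=\delta_{H'}(S)$. Then $S$ is a union of components of $H'-F$. The function $1_A+1_S \pmod 2$ agrees at the two ends of each edge of $F'$ and of each link of the tour. It is therefore constant on the ends of $F'$, which gives the claim. ∎

## 4. Graphs without weak cuts

Throughout this section, $H$ has $N\ge2\Lambda$ vertices and maximum degree at most $d$. A vertex set $S$ is a *weak cut* if
$$|\delta(S)|<\tfrac14\min\{\Lambda,|S|,|\bar S|\}.$$

**Proposition 6.** Let $c'$ be any constant. There is a test, running in expected polynomial time, that either returns a weak cut or accepts $H$. After acceptance, one can construct in expected polynomial time a random cut labeling of $H$ of length $O(\lambda^2\log N)$ with the following guarantee. There is a *bad event* of probability at most $n^{-c'}$, not depending on the query, such that for every $F$,
$$\Pr[\text{the labeling is incorrect on $F$ and the bad event does not occur}]\le \exp(-\Omega(\tau^2)).$$

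### 4.1 The test

Let $\mathcal L$ be the Laplacian of $H$, and put $W=I-\mathcal L/(2d)$. This is the transition matrix of the *random walk* that crosses each incident edge with probability $1/(2d)$ and otherwise stays in place. It is symmetric and doubly stochastic, with spectrum in $[0,1]$. If one $t$-step walk starts at every vertex, each edge is traversed $t/d\le t$ times in expectation. Set
$$\ell=2\lceil128d^2\ln\Lambda\rceil=\Theta(\lambda).$$

**Lemma 7.** In polynomial time one can find a weak cut or certify that
$$W^\ell(u,v)\le 4/\Lambda\quad\text{for all }u,v.\tag{1}$$

*Proof.* For every vertex $u$ and every $t<\ell/2$, let $p=W^t1_u$ and $g=\max\{p-1/\Lambda,0\}$. The support of $g$ has fewer than $\Lambda\le N/2$ vertices. Check whether any level set $\{g>x\}$ with $x\ge0$ is a weak cut. If none is, then integration over the level sets of $g^2$ and Cauchy–Schwarz give
$$\tfrac14\|g\|_2^2\le\sum_{vw\in E(H)}|g(v)^2-g(w)^2|\le (g^\top\mathcal Lg)^{1/2}\,(2d\|g\|_2^2)^{1/2}.$$
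Hence $p^\top\mathcal Lp\ge g^\top\mathcal Lg\ge\|g\|_2^2/(32d)$.

If $\|p\|_2^2\ge4/\Lambda$, then $\|g\|_2^2\ge\|p\|_2^2-2/\Lambda\ge\|p\|_2^2/2$. In that case
$$\|Wp\|_2^2\le p^\top Wp\le\Big(1-\frac1{128d^2}\Big)\|p\|_2^2 .$$
Since $W$ never increases norms, $\|W^{\ell/2}1_u\|_2^2\le4/\Lambda$ for every $u$. Cauchy–Schwarz now gives (1). ∎

A *$K$-system* consists of trees $T_1,\dots,T_K\subseteq H$ and walks $P_i(v)$, one for each *color* $i\le K$ and each vertex $v$, such that:

* $P_i(v)$ has length at most $\ell$ and leads from $v$ to a vertex $a_i(v)$ of $T_i$;
* the walks $P_i(v)$ together have congestion at most $4K\ell$;
* the trees together have congestion $O(\ell)$.

For an edge $e=uv$, let $Y_i(e)$ be the walk from $a_i(u)$ to $a_i(v)$ that follows $P_i(u)$ backwards, then $e$, then $P_i(v)$. These walks have length at most $2\ell+1$. Together they have congestion at most $K(1+4d\ell)$.

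**Lemma 8.** Assume (1), and let $\tau^3\le K\le\tau^{22}$. In expected polynomial time one can find a weak cut or a $K$-system.

*Proof.* **The walks.** Color the vertices independently and uniformly with $K$ colors, and let $V_i$ be the set of vertices of color $i$. The quantity $q_i(v)=\sum_{r\in V_i}W^\ell(v,r)$ has mean $1/K$. It is a sum of independent terms, each at most $4/\Lambda\le4/(K\tau^2)$. So with overwhelming probability every $q_i(v)$ lies in $[1/(2K),2/K]$.

Independently for all $i$ and $v$, let $P_i(v)$ be an $\ell$-step random walk from $v$ conditioned to end in $V_i$. Each $r\in V_i$ is the end of
$$\sum_v W^\ell(v,r)/q_i(v)\ge K/2$$
of the walks $P_i(v)$ in expectation. The events "the walk ends in $V_i$" partition the probability space, so each edge lies on at most $2K\ell$ of the walks in expectation. With overwhelming probability, therefore, every fiber $a_i^{-1}(r)$ with $r\in V_i$ has at least $K/4$ vertices, and the congestion is at most $4K\ell$. Repeat the sampling until all these conditions hold.

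**The trees.** Let $H_i$ be the multigraph on $V_i$ obtained from $H$ by contracting the fibers of $a_i$. A nontrivial cut of $H_i$ with fewer than $K/16$ edges gives a weak cut of $H$, which we return.

Otherwise, consider the base polytope of the direct sum of the graphic matroids of $H_1,\dots,H_K$, with variables $x_{i,e}$. For every edge $e'$ of $H$, add the *load constraint*
$$\sum_{(i,e):\ e'\in Y_i(e)}x_{i,e}\le 32(1+4d\ell).$$
By (T2), the resulting polytope is nonempty. Each variable occurs in at most $2\ell+1$ load constraints.

We round by iterative relaxation, following [KLS12]. Take a vertex of the polytope and permanently fix its integral coordinates. Suppose $q>0$ fractional coordinates remain. They are determined by $q$ linearly independent tight constraints. By standard uncrossing, the matroid constraints among these may be taken to form a chain. Ranks are integers, so each set in the chain has at least two fractional coordinates that are not in its predecessor. Hence at least $q/2$ of the $q$ constraints are load constraints, and one of these contains at most $2(2\ell+1)$ fractional variables. Delete that constraint and repeat.

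The process ends with a spanning tree of every $H_i$, and each load constraint is exceeded by at most $2(2\ell+1)$. The chosen walks $Y_i(e)$ form a connected subgraph of $H$ containing $V_i$. Let $T_i$ be a spanning tree of that subgraph. ∎

The test first checks that $H$ is connected; otherwise a component is a weak cut. It then runs Lemma 7, followed by Lemma 8 for $K=\tau^3$ and for $K=2\tau^{21}$. It accepts if no weak cut is found. From now on, (1) holds and both systems are fixed.

### 4.2 Detecting every non-cut that is close to a cut

For an edge set $D$, put $\operatorname{dist}(D)=\min_S|D+\delta(S)|$. This subsection proves the following.

**Lemma 9.** In expected polynomial time one can construct a list $\mathcal S$ of even sets with congestion $O(\lambda^2)$ that has the following property, except with probability $n^{-c'}$. For every $D$ with $1\le\operatorname{dist}(D)\le M$, some member of $\mathcal S$ is odd on $D$.

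We will sample many long random walks, close them up using the trees, and then thin out the resulting list. Each step needs one lemma. Put $L=\tau^2$.

**Lemma 10.** Suppose $|D|=\operatorname{dist}(D)=k\le M$. Let $\mu$ be the sum, over all vertices $v$, of the probability that an $L$-step random walk from $v$ is odd on $D$. Then
$$\frac{Lk}{80d\ell}\le\mu\le Lk.$$

*Proof.* The upper bound follows by counting the expected number of traversals of $D$.

Let $\sigma_e=-1$ for $e\in D$ and $\sigma_e=1$ otherwise. Obtain $W_D$ from $W$ by multiplying the off-diagonal contribution of each edge $e$ by $\sigma_e$. Then
$$x^\top(I-W_D)x=\frac1{2d}\sum_{e=uv}(x(u)-\sigma_ex(v))^2,$$
so $W_D$ has spectrum in $[0,1]$. Moreover, $(W_D^t\mathbf 1)(v)=1-2\Pr[\text{a $t$-step walk from $v$ is odd on }D]$.

Put $h=W_D^{L/2}\mathbf 1$ and $\mathcal E=\sum_{e=uv}(h(u)-\sigma_eh(v))^2$. Since $1-x^L\ge L(1-x)x^L$ on $[0,1]$,
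$$\mu=\tfrac12\mathbf 1^\top(I-W_D^L)\mathbf 1\ge\tfrac L2\,h^\top(I-W_D)h=\frac{L\mathcal E}{4d}.$$
It remains to prove $k\le20\ell\mathcal E$.

Let $g=\max\{\frac12-|h|,0\}$. Then $g^\top\mathcal Lg\le\mathcal E$. We have $h\le1$ and $\sum_v(1-h(v))\le Lk$, so the support of $g$ has at most $2Lk\le\Lambda/8$ vertices. By (1),
$$g^\top W^\ell g\le\tfrac4\Lambda\|g\|_1^2\le\tfrac12\|g\|_2^2 .$$
Using $1-x^\ell\le\ell(1-x)$, we obtain
$$\tfrac12\|g\|_2^2\le g^\top(I-W^\ell)g\le\frac{\ell\mathcal E}{2d}.$$
Thus at most $16\ell\mathcal E/d$ vertices have $|h|\le1/4$, and they are incident with at most $16\ell\mathcal E$ edges.

The set $D+\delta(\{h<0\})$ has at least $k$ edges, because $\operatorname{dist}(D)=k$. Each of its edges $uv$ contributes $(|h(u)|+|h(v)|)^2$ to $\mathcal E$. So at most $4\mathcal E$ of them have $|h|>1/4$ at both ends. Therefore $k\le16\ell\mathcal E+4\mathcal E\le20\ell\mathcal E$. ∎

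The next lemma uses the greedy short-cycle decomposition, as in [CGP+18].

**Lemma 11.** Let $T$ be a tree, and consider $y\ge1$ walks with both ends on $T$. In polynomial time, at least half of them can be partitioned into groups of size at most $2\log y+2$, and each group joined into a closed walk by walks in $T$, so that each edge of $T$ is used for joining by at most $14$ groups.

*Proof.* Order the $2y$ ends by first visit along a tour of $T$. Cut this order into consecutive blocks of $8$ to $15$ ends, or use a single block if $2y<8$. Form a multigraph whose vertices are the blocks and whose edges are the walks.

If there is one block, every walk is a loop and forms its own group. Otherwise there are $\nu\le y/4$ blocks. A multigraph with $\nu$ vertices and at least $2\nu$ edges has a subgraph of minimum degree at least $3$, and hence a cycle of length at most $2\log\nu+2$. Remove such cycles until fewer than $2\nu\le y/2$ edges remain. The removed cycles are the groups.

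Join consecutive walks of a group along the segment of the tour spanned by their common block. Each block serves at most $7$ groups. The segments of different blocks are disjoint parts of the tour, and each tree edge occurs twice in the tour. ∎

For the thinning step, consider a list $\mathcal P$ of *items*. Each item has two edge sets, its *body* and its *attachment*. Their union is its *support*. Let $\operatorname{odd}_{\mathcal P}(D)$ be the number of items whose body meets $D$ in an odd number of edges.

**Lemma 12.** Let $4\le\Delta\le n^{O(1)}$, $r\in[0,1]$ and $\gamma=100\log\Delta$. Suppose that every support has at most $\Delta$ edges, and every edge lies in at most $\Delta$ supports. In expected polynomial time one can choose a sublist $\mathcal S$ such that:

(i) an edge that lies in $z$ bodies of $\mathcal P$ lies in at most $2rz+\gamma$ bodies of $\mathcal S$, and likewise for attachments;

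(ii) except with probability $n^{-c'}/2$, every $D$ satisfies $\operatorname{odd}_{\mathcal S}(D)\ge\frac r2\operatorname{odd}_{\mathcal P}(D)-\gamma|D|$.

*Proof.* Call two edges *neighbors* if they lie in a common support. Both sides of (ii) are additive over the connected components of $D$ under this relation. So it suffices to treat connected sets $D$. Each edge has at most $\Delta^2$ neighbors, counting itself. It therefore lies in at most $(3\Delta^2)^k\le\Delta^{3k}$ connected sets of size $k$.

Keep each item independently with probability $r$. For a connected $D$ of size $k$, let $B_D$ be the event that (ii) fails for $D$ or, when $k=1$, that (i) fails for its edge. A binomial variable $X$ with mean $m$ satisfies
$$\Pr[X>2m+\gamma]\le2^{-\gamma},\qquad \Pr[X<m/2-\gamma k]\le\exp(-\gamma k/4).$$
The first bound follows from $\mathbb E\,2^X\le\exp(m)$. For the second, the event is empty unless $m>2\gamma k$, and its probability is at most $\exp(-m/8)$. Hence $\Pr[B_D]\le\Delta^{-20k}$.

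Give $B_D$ the weight $\Delta^{-10k}$. The events that share a variable with $B_D$ have total weight at most $k\Delta^2\sum_{j\ge1}\Delta^{-7j}\le k/4$. So $\Pi(B_D)\ge\Delta^{-k}$, and (T7) applies to every subfamily of these events.

Following [HSS11], run the Moser–Tardos algorithm only on the events with $k\le k_0$, for a sufficiently large $k_0=O(1+\log n/\log\Delta)$. There are polynomially many such events, and avoiding them gives (i). By (T7), the probability that some larger event holds in the output is at most $|E(H)|\sum_{k>k_0}\Delta^{-7k}\le n^{-c'}/2$. ∎

**Proof of Lemma 9.** Use the system with $K=2\tau^{21}$. Split its colors into $B=2\tau^{20}$ *batches* of $\tau$ colors each. Put $p=1/(2LM)$, so that $Bp=\tau^3$.

*Sampling.* Independently for every batch and every vertex $v$, with probability $p$ start an $L$-step random walk at $v$. Call these walks the *probes* of the batch.

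An edge lies on at most $BpL=\tau^5$ probes in expectation. In each batch, every vertex is in expectation the first vertex of $p$ probes and the last vertex of $p$ probes. Say that a probe *threatens* an edge if the edge lies on $P_i(x)$ for some end $x$ of the probe and some color $i$ of its batch. An edge is threatened by at most $2p\cdot4K\ell=8\tau^4\ell$ probes in expectation. Both counts are sums of independent indicators. So with overwhelming probability,
$$\text{every edge lies on at most }2\tau^5\text{ probes and is threatened by at most }16\tau^4\ell.\tag{2}$$
Resample until (2) holds. This conditioning at most doubles the probability of any event.

Now let $|D|=\operatorname{dist}(D)=k$ with $1\le k\le M$, and let $\mu$ be as in Lemma 10. In one batch, the number of probes odd on $D$ is a sum of independent indicators with mean $p\mu\le1/2$. It equals $1$ with probability at least $p\mu(1-p\mu)\ge p\mu/2$. The expected number of batches in which this happens is thus at least $\tau^5k/(160d\ell)$. By a Chernoff bound, except with probability $\exp(-\tau^4k)$,
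$$\text{at least }\frac{\tau^5k}{320d\ell}\text{ batches contain exactly one probe that is odd on }D.\tag{3}$$
There are at most $2^{\tau k}$ sets of size $k$. So with overwhelming probability, (3) holds for all such $D$ simultaneously.

*Closing.* Process the colors of each batch in turn. For color $i$, extend every unused probe of the batch to $T_i$ along the walks $P_i(x)$ at its two ends, and apply Lemma 11. A batch has at most $N\le2^{\tau/4}$ probes, and each color at least halves the number of unused ones. So every probe ends up in exactly one group, and every group has at most $\tau$ probes.

Taken modulo $2$, the closed walk of a group is an even set of the form
$$\text{body}+\text{attachment}+\text{tree part}.$$
The body is the sum of the group's probes, the attachment is the sum of their extensions, and the tree part is the sum of the joining walks in $T_i$. Let $\mathcal P$ be the list of these items. Their tree parts have congestion $O(\ell)$. Every batch counted in (3) contributes an item whose body is odd on $D$.

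*Thinning.* Each support has at most $\tau(L+2\ell)$ edges. By this and (2), Lemma 12 applies with $\Delta=\tau^6$. Take $r=\beta\ell^2/\tau^5$, where $\beta$ is a constant chosen below. In the resulting list $\mathcal S$:

* the bodies have congestion at most $4\beta\ell^2+\gamma=O(\lambda^2)$;
* the attachments have congestion at most $32\beta\ell^3/\tau+\gamma\le1+\gamma=O(\ell)$.

Thus the even sets in $\mathcal S$ have congestion $O(\lambda^2)$.

Except with probability $n^{-c'}$, both (3) and Lemma 12(ii) hold. Then for every $D$ as above, at least $(\beta\ell/(640d)-\gamma)k$ items of $\mathcal S$ have a body that is odd on $D$. Only $O(\ell k)$ items have an attachment or tree part that meets $D$, and the implied constant does not depend on $\beta$. For a large enough $\beta$, some item has an odd body while its attachment and tree part avoid $D$. Its even set is odd on $D$.

Finally, adding a cut to $D$ does not change the parity of its intersection with any even set. So the conclusion extends to all $D$ with $1\le\operatorname{dist}(D)\le M$. ∎

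### 4.3 Proof of Proposition 6

Construct $\mathcal S$ by Lemma 9. The bad event is that $\mathcal S$ lacks the property stated there. From now on, $T_i$, $P_i$ and $Y_i$ refer to the system with $K=\tau^3$.

**Construction.** Two distinct pairs $(i,e)$ and $(i',e')$ *conflict* if $Y_i(e)$ and $Y_{i'}(e')$ share an edge. Each pair conflicts with at most $(2\ell+1)K(1+4d\ell)<\tau^4$ others. Mark each pair independently with probability $1/(2\tau^4)$. *Select* a marked pair if it conflicts with no other marked pair.

Let $G_i$ be the union of $T_i$ and the selected walks $Y_i(e)$ of color $i$. Each $G_i$ is connected. The selected walks are pairwise edge-disjoint, so the graphs $G_i$ together have congestion $O(\ell)$.

The list $\mathcal W$ consists of:

1. a tour of $H$, a tour of each $T_i$, and the even sets in $\mathcal S$;
2. a tour of each $G_i$;
3. for each $i$, an independent uniformly random even set $Z_i$ of $G_i$.

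Every edge is traversed $O(\lambda^2)$ times in total. Walk indices and positions therefore take $O(\log N)$ bits, and the labels of Section 3 have length $O(\lambda^2\log N)$.

**Correctness.** Fix $F$, and fix a list $\mathcal S$ with the property of Lemma 9. Call the clusters formed by part 1 alone the *base clusters*. They do not depend on the marks or on the sets $Z_i$.

Let $Q_i(e)$ be the closed walk consisting of $Y_i(e)$ and the path in $T_i$ between its ends. For a class $\Gamma$ and a color $i$, define a multigraph $\Xi_{i,\Gamma}$ as follows. Its vertices are the base clusters in $\Gamma$. Its edges are those links of the walks $Q_i(e)$, over all $e\in E(H)$, that join two distinct base clusters in $\Gamma$. This graph is used only in the analysis.

*Step 1: each $Q_i(e)$ contributes at most $2\ell+2$ edges to $\Xi_{i,\Gamma}$.*

Every edge set of a tree is a cut of that tree. By Lemma 5(b), two ends of failed edges of $T_i$ that are connected in $T_i-F$ lie in the same base cluster. So a link contributes nothing if it lies, together with its two bounding failed edges, in the tree-path part of $Q_i(e)$. Since $Y_i(e)$ has length at most $2\ell+1$, there are at most $2\ell+2$ other links.

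*Step 2: every nontrivial cut of $\Xi_{i,\Gamma}$ has more than $M$ edges.*

Let $A$ be a union of base clusters with $\emptyset\ne A\subsetneq\Gamma$. By Lemma 5(b) applied to $H$, the set $F_A$ is not a cut. By Lemma 5(a), no member of $\mathcal S$ is odd on $F_A$. Hence $\operatorname{dist}(F_A)>M$.

Root $T_i$. Let $S$ be the set of vertices $v$ for which $P_i(v)$, followed by the tree path to the root, is odd on $F_A$. Then $Q_i(e)$ is odd on $F_A$ exactly when $e\in F_A+\delta(S)$. This holds for more than $M$ edges $e$. By Lemma 5(a), each of these walks has a link leaving $A$.

*Step 3: with overwhelming probability, every nontrivial cut of every $\Xi_{i,\Gamma}$ contains a link of some $Q_i(e)$ with $(i,e)$ selected.*

Each pair is selected with probability at least $1/(4\tau^4)$. Among any $t$ pairs, a greedy choice finds at least $t/\tau^8$ at mutual distance at least $3$ in the conflict graph. Their selections depend on disjoint sets of marks, so they are independent.

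By Step 1, a cut with $k$ edges involves at least $k/(2\ell+2)$ pairs. The probability that none of them is selected is at most
$$\exp\Big(-\frac{k}{4\tau^{12}(2\ell+2)}\Big)\le\exp(-\tau^2k/M).$$
By Step 2 and (T3), the sum of these probabilities over all nontrivial cuts of one graph $\Xi_{i,\Gamma}$ is at most
$$\sum_{j\ge1}N^{2(j+1)}\exp(-\tau^2j)=\exp(-\Omega(\tau^2)).$$
A union bound over $i$ and $\Gamma$ completes this step. Fix marks for which its conclusion holds.

*Step 4: with overwhelming probability, every final cluster is a class.*

This is a Borůvka-type argument with fresh randomness in each round, as in [AGM12], using random even sets, as in [PT11]. Start from the clusters formed by parts 1 and 2, and add $Z_1,\dots,Z_K$ one at a time. Call a cluster *unfinished* if it is not a class.

Let $A$ be an unfinished cluster just before $Z_i$ is added. It is a union of base clusters. By Step 3, some walk $Q_i(e)$ contained in $G_i$ has a link leaving $A$. The two ends of that link are ends of failed edges of $G_i$, and they are connected in $G_i-F$. By Lemma 5(b), $F_A\cap E(G_i)$ is not a cut of $G_i$. So $Z_i$ is odd on $F_A$ with probability $1/2$. In that case $A$ merges with another cluster, by Lemma 5(a).

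If $j$ unfinished clusters take part in merges, the number of unfinished clusters falls by at least $j/2$. Its expectation thus shrinks by a factor of at least $3/4$ in each round. At the end it is at most $N(3/4)^{\tau^3}=\exp(-\Omega(\tau^2))$. This proves Proposition 6. ∎

## 5. Decomposing a general graph

We first replace well-linked vertex sets with small boundary by expanders. This idea comes from work on routing and vertex sparsifiers [And10, Chu12]. The exchange argument in Lemma 14 follows [RST14, LPS25].

Let $U$ be a vertex set in a graph $R$. It has one *port* for each edge of $\delta_R(U)$, located at the end of that edge in $U$. We call $U$ a *piece* if it has at most $\Lambda$ ports and comes with the following data:

* an expander $J_U$ as in (T6), whose vertices are the ports of $U$;
* an embedding of $J_U$ in $R[U]$, with congestion $O(\lambda^4)$, that maps each port to its location.

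**Lemma 13.** A vertex set with $b\le\Lambda$ ports can be partitioned, in expected polynomial time, into pieces that have at most $2b$ ports in total.

*Proof.* Put $\varepsilon=1/\log\Lambda$ and $\kappa=\lceil8/\varepsilon\rceil=O(\lambda)$. Let $U$ have $t\le\Lambda$ ports. We claim that we can either make $U$ a piece, or split it into two parts that hold $t_1\le t_2$ of its ports and are joined by $q<t_1/\kappa$ edges.

If $t\le1$, then $U$ is trivially a piece. For even $t\ge2$, play the game (T4) on the ports. To answer a bisection, seek an integral flow in $R[U]$ with edge capacities $\kappa$, in which each port of one half supplies one unit and each port of the other half receives one unit. If such a flow exists, its paths give the matching. If not, the max-flow min-cut theorem gives the required split.

If no split occurs, we obtain a graph $J'$ on the ports with expansion $1/2$, embedded in $R[U]$ with congestion $O(\kappa\log^2t)=O(\lambda^3)$. For odd $t\ge3$, play twice, omitting a different port each time. The union of the two resulting graphs has expansion $1/2$. In either case, (T5) routes $J_U$ in $J'$ with congestion $O(\lambda)$. This proves the claim.

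Apply the claim recursively. After a split, the two parts have $t_1+q\le3t/4$ and $t_2+q\le t$ ports. Since $(3/4)^\varepsilon\le1-\varepsilon/4$ and $q\le\varepsilon t_1/8$,
$$(t_1+q)^{1+\varepsilon}+(t_2+q)^{1+\varepsilon}\le t^\varepsilon\big(t-\varepsilon t_1/4+2q\big)\le t^{1+\varepsilon}.$$
So the final number of ports is at most $b^{1+\varepsilon}\le2b$. ∎

Suppose $V(R)$ is partitioned into pieces. The *core* of $R$ has the ports as its vertices. Its edges are the edges of $R$ between different pieces, together with the edges of all the expanders $J_U$. It has maximum degree at most $d$, and it is embedded in $R$ with congestion $O(\lambda^4)$.

**The core and the graphs $R[U]$ span $R$.** To see this, let $Z$ be an even set of $R$. It uses an even number of ports of each piece. Each $J_U$ is connected, so the edges of $Z$ between pieces extend to an even set of the core. Adding the image of that set to $Z$ leaves an even set that lies inside the pieces.

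**Lemma 14.** Let $G$ have maximum degree at most $3$ and $N>\Lambda^2$ vertices, and put $s=\sqrt{\Lambda N}$. In expected polynomial time one can find the following embedded graphs, which together span $G$:

1. vertex-disjoint induced subgraphs of $G$, each with at most $s$ vertices;
2. a *skeleton* with maximum degree at most $3$ and at most $s$ vertices, whose edges map to nonempty edge-disjoint paths;
3. graphs with maximum degree at most $d$ and at most $3N$ vertices, embedded with total congestion $O(\lambda^4)$, each of which either has fewer than $2\Lambda$ vertices or has been accepted by the test of Proposition 6.

*Proof.* Maintain a partition of $V(G)$ into *regions*. The subgraph $R$ induced by each region is partitioned into pieces of at most $s$ vertices, with ports defined relative to $R$. Initially there is one region, and all pieces are single vertices.

Test every core $H$ that has at least $2\Lambda$ vertices. Suppose the test returns a weak cut $S$, and put $b=|\delta_H(S)|<\Lambda/4$. Assign each piece of the region to the side that holds the majority of its ports, breaking ties arbitrarily.

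The expanders have expansion $1$, so the number of ports that change sides is at most the number of expander edges in $\delta_H(S)$. Each port lies on exactly one edge between pieces. We therefore obtain a bipartition of the region with $b'\le b$ crossing edges. Each side has more than $4b-b\ge2b'$ ports. There are two cases.

* If both sides have more than $s$ vertices of $G$, make them separate regions and reset their pieces to single vertices.
* Otherwise, apply Lemma 13 to a side with at most $s$ vertices, and replace its pieces by the new ones. The new pieces have at most $2b'$ ports in total, so the total number of ports decreases.

Then test the changed cores again. The first case occurs fewer than $N/s$ times, because all regions have more than $s$ vertices. The second case occurs at most $3N$ times in a row. So after polynomially many steps, every core is small or accepted. The final pieces give item 1, and the final cores give item 3.

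Let $X$ be the set of edges between regions. Then $|X|\le(N/s)(\Lambda/4)=s/4$. Let $T$ be the union of maximal spanning forests of the regions. Repeatedly delete vertices of degree at most $1$ in $T$ that are not ends of $X$. Then suppress the vertices of degree $2$ that are not ends of $X$, and add $X$. The result is the skeleton. It has at most $4|X|\le s$ vertices, and its cycle space maps onto that of $T\cup X$.

By adding fundamental cycles inside the regions, any even set of $G$ can be turned into an even subset of $T\cup X$. So the regions and the skeleton span $G$. Each region is in turn spanned by its core and its pieces. ∎

## 6. Proofs of Theorems 1 and 2

**Construction.** Replace each vertex $v$ of the input graph by a path on $\deg(v)$ vertices, each carrying one of the edges at $v$. The resulting graph has maximum degree at most $3$ and at most $n^2$ vertices. It spans the input graph when the new edges are mapped to empty walks.

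Apply Lemma 14 to this graph, and recurse on the graphs of items 1 and 2. Stop at graphs with at most $\Lambda^2$ vertices. Once the whole decomposition is fixed:

* label the leaves of the recursion, and the cores with fewer than $2\Lambda$ vertices, by Lemma 3;
* label the accepted cores by Proposition 6, using fresh randomness;
* combine all labels by Lemma 4, and add the ancestry information of Section 2.2.

**Label length.** By induction, a graph at depth $j$ has at most $\Lambda\,n^{2/2^j}$ vertices. So the recursion has $O(\log\log n)$ levels. Since $\lambda=O(\log n)$, every depth $j$ that occurs also satisfies $2^j\lambda=O(\log n)$.

Consider an edge of a graph at depth $j$. Apart from its recursive labels, it stores $O(\lambda^4)$ core labels together with names and indices, or an $O(\lambda^2)$-bit label if the graph is a leaf. This takes
$$O\big(\lambda^4\cdot\lambda^2\cdot(\lambda+2^{-j}\log n)\big)$$
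bits. Each edge stores at most two recursive labels, one from item 1 and one from item 2. Hence an input edge stores data for at most $2^j$ edges at depth $j$, and each level costs $O(\lambda^6\log n)$ bits. The total length is
$$O(\log n\cdot\log\log n\cdot\log^6\tau).\tag{4}$$

**Time.** The graphs at depth $j$ have $O(2^jn^2)$ edges in total. So there are $O(n^3)$ nonempty cores, and the construction takes expected polynomial time. Decoding consists of sorting, computing connected components, and linear algebra on $|F|\cdot\mathrm{polylog}(n)$ objects.

**Error.** Take $c'=c+5$. The probability that the bad event occurs in some core is at most $n^{-c}/2$.

For a fixed $F$, the fault set passed to each core is determined by $F$ and the decomposition. It is therefore fixed before the core's labeling is sampled. By Proposition 6 and a union bound over the cores, the probability that no bad event occurs and the labeling is nevertheless incorrect on $F$ is at most $O(n^3)\exp(-\Omega(\tau^2))\le2^{-\tau}$. If the cut labeling is correct on $F$, then the queries $(s,t,F)$ are answered correctly for all $s,t$.

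For Theorem 1, take $\tau=\Theta(\log n)$ with a large enough constant. Then (4) is $O(\log n\,(\log\log n)^7)$.

For Theorem 2, take $\tau=\Theta(f\log n)$ with a large enough constant, and apply a union bound over the at most $n^{2f}$ sets $F$ of size at most $f$. Then (4) is $O(\log n\cdot\log\log n\cdot\log^6(f\log n))$. ∎
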